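\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\var}{\varphi}
\newcommand{\img}{\sqrt{-1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\codim}{codim}

\title{Elliptic Donaldson--Thomas invariants and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On a closed almost complex manifold whose first Chern class is divisible
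by $N$, the equivariant elliptic genus of level $N$ of a circle action is
independent of the equivariant parameter. This rigidity theorem goes back
to Witten \cite{W}, Taubes \cite{T}, Bott--Taubes \cite{BT} and
Hirzebruch \cite{Hi}. K.~Liu \cite{L} derived it from the transformation
laws of theta functions, and Hattori \cite{Ha} carried that argument over
to orbifolds.

A similar phenomenon is expected in Donaldson--Thomas theory, where the
spaces are singular and non-compact. Benini, Bonelli, Poggi and Tanzini
\cite{BBPT} introduced an elliptic refinement of the rank $r$
Donaldson--Thomas invariants of $\C^3$. It is a sum, over $r$-tuples of
plane partitions, of quotients of theta functions. It depends on the
weights $t_1,t_2,t_3$ of $\C^3$, on $r$ framing weights and on an
elliptic parameter $p$. They conjectured that the sum reduces to a power
of MacMahon's function when $\kappa=t_1t_2t_3$ is an $r$-th root of
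unity. Fasola, Monavari and Ricolfi \cite[Section 8]{FMR} defined the
series as a virtual elliptic genus of Quot schemes and settled the case
$\kappa=1$. They conjectured that the series is independent of $p$
whenever $\kappa^r=1$, and they showed by means of their formula for
$p=0$ that this would imply the first conjecture. As far as we know, both
conjectures have remained open for $\kappa\neq1$.

We prove both conjectures and show that the condition $\kappa^r=1$ cannot
be weakened (Theorem \ref{thm:quot}). They are deduced from a general
result on quivers with potential, Theorem \ref{thm:main}. It says that,
under a compactness condition and a divisibility condition, the elliptic
invariant at a primitive $N$-th root of unity is a \emph{numerical}
Donaldson--Thomas invariant, with the dimension vector and the framing
both divided by $N$. It applies also to the conifold and to a class of
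orbifolds $[\C^3/G]$.

The proof has two steps. The first is the argument of
\cite[Section 6]{Ha}. Divisibility by $N$ makes the fixed point formula
an elliptic function of each framing weight, and its expression as an
index excludes poles. Hence it is independent of these weights. For $p=0$
this independence is proved in \cite{FMR} by the rigidity principle of
Nekrasov--Okounkov \cite{NO}, and the value is then found by sending the
weights to infinity. Elliptic functions have no such limit. In the second
step we put the weights at the $N$-th roots of unity instead. The cyclic
permutation of the framing vectors then generates a vector field of
weight $\kappa$, and the index concentrates on its zeros, where all theta
functions cancel.

Localization at the zeros of a vector field is an idea of
Carrell--Lieberman \cite{CL}, and the form needed here is a topological
version of the cosection localization of Kiem--Li \cite{KL}. Two other
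results are close in spirit. Hirzebruch--Slodowy \cite{HS} computed the
genus of level $2$ of homogeneous spin manifolds by means of an
involution. H.~Liu \cite{HL} used conditions at roots of unity to show
that certain wall-crossings leave elliptic genera unchanged.

Section 2 collects what we need about framed representations. The
invariants are defined in Section 3, where the main theorems are also
stated. Section 4 contains the fixed point formula. The two steps of the
proof occupy Sections 5 and 6. Section 7 treats $\C^3$ and the other
examples.

\section{Framed representations}

Let $Q$ be a finite quiver with $a_{ij}$ arrows from the vertex $i$ to
the vertex $j$. Let $W$ be a potential, that is, a finite linear
combination of oriented cycles. Let $T$ be a complex algebraic torus and
$\kappa$ a primitive character of $T$, so that $T_0=\ker\kappa$ is
connected. We suppose that a character $t_a$ of $T$ is attached to each
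arrow $a$, in such a way that the product of the $t_a$ along every cycle
occurring in $W$ is $\kappa$.

Let $d=(d_i)$ and $f=(f_i)$ be vectors of non-negative integers indexed
by the vertices. Put $F_i=\C^{f_i}$, $F=\bigoplus F_i$ and
$GL(F)=\prod GL(F_i)$. A \emph{framed representation} is a representation
$(V_i,X_a)$ of $Q$ of dimension $d$, together with linear maps
$I_i:F_i\to V_i$ whose images generate it. The isomorphism classes of
framed representations form a smooth quasi-projective variety $A=A(d,f)$,
which is projective over the affine variety of semisimple
representations, cf.~\cite{ER}. If it is not empty, its dimension is
\[ \delta(d,f)=\sum_{i,j}a_{ij}d_id_j+\sum_if_id_i-\sum_id_i^2. \]
The group $T\times GL(F)$ acts by $(t,g)(X_a,I)=(t_aX_a,Ig^{-1})$. In
terms of the tautological bundles $V_i$ we have, in equivariant
$K$-theory,
\begin{equation}\label{eq:tangent}
 TA=\sum_{a:i\to j}t_a\Hom(V_i,V_j)+\sum_i\Hom(F_i,V_i)-\sum_i\End(V_i).
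\end{equation}

The trace of the potential is a function on $A$, again denoted by $W$. It
is invariant under $GL(F)$ and satisfies $W(tz)=\kappa(t)W(z)$ for
$t\in T$. Its critical scheme $M=M(d,f)$ consists of the framed
representations of the Jacobi algebra of $(Q,W)$. The numerical
Donaldson--Thomas invariant is the weighted Euler characteristic
\[ \DT(d,f)=\chi(M,\nu_M), \]
where $\nu_M$ is Behrend's function \cite{B}.

The following condition is assumed from now on.

\smallskip\noindent
(\#) \quad \emph{In each dimension $d$, only finitely many isomorphism
classes of semisimple representations of the Jacobi algebra are fixed by
$T_0$.}
\smallskip

\begin{lemm}\label{lemm:compact}
Suppose that $t\in T$ generates a subgroup whose Zariski closure contains
$T_0$. Then the fixed point set $M^{(t,g)}$ is compact for every
$g\in GL(F)$.
\end{lemm}
\begin{proof}
Semisimplification is a proper equivariant map, and $GL(F)$ acts
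trivially on its target. By (\#) the closed set $M^{(t,g)}$ lies in
finitely many fibres.
\end{proof}

Let $F=\bigoplus_lF^l$ be a decomposition into subspaces graded by the
vertices, and let $f^l$ be the dimension vector of $F^l$. Let
$\Gamma\subset GL(F)$ be the torus which acts on each $F^l$ by a scalar
$\gamma_l$.

\begin{lemm}\label{lemm:zeros}
Let $S$ act on the $F^l$ by pairwise distinct scalars $s_l$. Let $\xi$ be
the vector field on $A$ generated by $S$, regarded as an element of the
Lie algebra of $GL(F)$. Then the zero set of $\xi$ is
\[ A^\Gamma=\bigsqcup_{\sum d^l=d}\ \prod_lA(d^l,f^l). \]
Along it we have $TA=\bigoplus_{l,m}U^{lm}$. Here $U^{ll}$ is the tangent
bundle of the $l$-th factor, and for $l\neq m$ the bundle $U^{lm}$ is the
weight bundle of the character $\gamma_m/\gamma_l$. The derivative of
$\xi$ acts on $U^{lm}$ by $s_m-s_l$.
\end{lemm}
\begin{proof}
The field $\xi$ vanishes at $(X,I)$ if and only if there is an
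endomorphism $\tilde S$ of the representation $V$ with $\tilde SI=IS$. In
that case the subrepresentation $V^l$ generated by $I(F^l)$ lies in the
$s_l$-eigenspace of $\tilde S$. Hence $V=\bigoplus V^l$. Conversely such
a direct sum is fixed by $\Gamma$, which acts on $V^l$ by $\gamma_l$. The
remaining assertions follow from \eqref{eq:tangent}.
\end{proof}

\section{Elliptic Donaldson--Thomas invariants}

Let $D\subset GL(F)$ be the diagonal torus, with coordinates
$w=(w_\alpha)$, and put $\TT=T\times D$. The maximal compact subgroup of
a torus is indicated by the subscript $c$.

The form $dW$ is an invariant section of $\kappa T^*A$. Thus
\[ K=\bigl(\Lambda^\bullet(\kappa T^*A),\ dW\wedge\bigr) \]
is an equivariant complex of vector bundles, exact outside $M$. We define
virtual bundles $\T_k$ by
\[ \sum_{k\geq0}\T_kp^k=\bigotimes_{k\geq1}\left(
 \Lambda_{-\kappa p^k}T^*A\otimes\Lambda_{-\kappa^{-1}p^k}TA
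 \otimes S_{p^k}T^*A\otimes S_{p^k}TA\right). \]
The set $M^\TT$ is compact by Lemma \ref{lemm:compact}. So the
restriction of $K$ to the complex manifold $A^\TT$ is a class in
$\TT_c$-equivariant $K$-theory with compact supports. Writing
$\mathcal N$ for the normal bundle of $A^\TT$, we put
\begin{equation}\label{eq:def}
 \var(d,f)=\sum_{k\geq0}p^k\,
 \ind_{A^\TT}\frac{K\otimes\T_k}{\Lambda_{-1}\mathcal N^*},
 \qquad
 Z(d,f)=(-\kappa^{-1/2})^{\delta(d,f)}\var(d,f).
\end{equation}
The coefficients of $\var(d,f)$ are rational functions on $\TT$. We call
$Z(d,f)$ the \emph{elliptic Donaldson--Thomas invariant}.

\begin{note}
The virtual tangent bundle of $M$ is $TA-\kappa T^*A$, and
$(-\kappa^{-1/2})^{\delta}K$ represents the symmetrized virtual structure
sheaf of \cite{NO}. Thus $Z(d,f)$ is the virtual chiral elliptic genus of
$M$ in the terminology of \cite{FMR}. Its value at $p=0$ is the
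$K$-theoretic Donaldson--Thomas invariant.
\end{note}

\begin{thm}\label{thm:main}
Let $(Q,W)$ satisfy {\rm(\#)}, and let $y$ be a primitive $N$-th root of
unity, $N\geq1$. Assume that
\[ f_i\equiv0,\qquad a_{ij}\equiv a_{ji}\pmod N \]
for all $i,j$. Then no coefficient of $\var(d,f)$ has a pole along the
hypersurface $\kappa=y$ of $\TT$, and on this hypersurface
\[ \var(d,f)=\begin{cases}
 (-1)^{\delta(d/N,f/N)}\DT(d/N,f/N)&\text{if $N$ divides every $d_i$},\\
 0&\text{otherwise}.\end{cases} \]
In particular $\var(d,f)$ is there independent of $p$ and of all the
equivariant parameters.
\end{thm}

Now take the quiver with one vertex and three loops $X_1,X_2,X_3$, and
\[ W=X_1[X_2,X_3],\qquad T=(\C^*)^3,\qquad\kappa=t_1t_2t_3. \]
Then $M(n,r)$ is the Quot scheme of quotients of length $n$ of
$\mathcal O_{\C^3}^{\oplus r}$, see \cite{BR}. Its $\TT$-fixed points are
the $r$-tuples $\pi$ of plane partitions of total size $n$. Put
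\[ \vartheta(x)=(1-x^{-1})\prod_{k\geq1}(1-p^kx)(1-p^kx^{-1}),
 \qquad\theta(x)=x^{1/2}\vartheta(x). \]
We shall check in Section 4 that
\begin{equation}\label{eq:partitions}
 Z(n,r)=\sum_\pi\frac{\prod_{x\in\mathrm{Ob}_\pi}\theta(x)}
 {\prod_{x\in\mathrm{Tan}_\pi}\theta(x)},
\end{equation}
where $x$ runs over the weights of the obstruction space and of the
tangent space at $\pi$. This is the series of \cite{BBPT,FMR}. Let
$\mathsf M(q)=\prod_{m\geq1}(1-q^m)^{-m}$ be MacMahon's function.

\begin{thm}\label{thm:quot}
Let $r\geq1$ and $k$ be integers, and put $b=\gcd(k,r)$. For
$\kappa^{1/2}=e^{\pi\img k/r}$ we have
\[ \sum_{n\geq0}Z(n,r)\,q^n=
 \mathsf M\bigl((-1)^{r(k+1)}q^{r/b}\bigr)^{b}. \]
Conversely, if $y\in\C^*$ and $y^r\neq1$, then the restriction of
$Z(1,r)$ to $\kappa=y$ depends on $p$.
\end{thm}

Theorem \ref{thm:main} is proved in Sections 5 and 6, and Theorem
\ref{thm:quot} in Section 7.

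\section{The fixed point formula}

Let $g\in\TT_c$ be an element for which $M^g$ is compact, and put
$y=\kappa(g)$. On a component $Y$ of $A^g$ we have the decomposition into
eigenbundles of $g$
\[ TA|_Y=\bigoplus_xE_x,\qquad E_1=TY. \]
Since $W(gz)=yW(z)$, the form $dW$ vanishes on $E_x$ for $x\neq y$. It is
therefore a section $s$ of $E_y^*$, with compact zero set $M\cap Y$. Let
$e(s)\in H^*_c(Y)$ be the pull-back by $s$ of the Thom class of $E_y^*$.
We set
\[ \vartheta_x(u)=\vartheta(xe^u)\quad(x\neq1),\qquad
 \vartheta_1(u)=\vartheta(e^u)/u. \]

\begin{prop}\label{prop:fixed}
Every coefficient of $\var(d,f)$ is regular at $g$. The value of
$\var(d,f)$ at $g$ is the expansion in powers of $p$ of
\begin{equation}\label{eq:fixed}
 \sum_Y(-1)^{\rank E_y}\int_Ye(s)\prod_x\prod_u
 \frac{\vartheta_{x/y}(u)}{\vartheta_x(u)},
\end{equation}
where $u$ runs over the Chern roots of $E_x$.
\end{prop}
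\begin{proof}
We use two standard facts about a compactly supported equivariant
$K$-class $\beta$ on a complex $\TT_c$-manifold $X$, cf.~\cite{AS,Se}.
First, in the field of fractions of the character ring,
\[ \ind_X\beta=
 \ind_{X^{\TT_c}}\bigl(\beta/\Lambda_{-1}\mathcal N^*\bigr), \]
with $\mathcal N$ the normal bundle. Secondly, if $g$ acts trivially on
$X$, then $(\ind_X\beta)(g)=\int_X\ch_g(\beta)Td(X)$.

Let $\mathcal N_g$ be the normal bundle of $A^g$ in $A$. The element $g$
does not have the eigenvalue $1$ on it. Hence, on a compact invariant
neighbourhood of $M^g$ in $A^g$, the class $\Lambda_{-1}\mathcal N_g^*$
is invertible after localizing the character ring at $g$. Consequently
\begin{equation}\label{eq:local}
 \ind_{A^g}\bigl(K\otimes\T_k/\Lambda_{-1}\mathcal N_g^*\bigr)
\end{equation}
is a rational function which is regular at $g$. By the first fact,
applied to $X=A^g$, it equals the coefficient of $p^k$ in \eqref{eq:def}.

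We evaluate \eqref{eq:local} by the second fact. On $Y$ the complex $K$
is the tensor product of $(\Lambda^\bullet E_y^*,s\wedge)$ and of the
exterior algebra of $\bigoplus_{x\neq y}\kappa E_x^*$ with zero
differential. The Chern character of the first factor is
\[ (-1)^{\rank E_y}e(s)\prod_u\frac{1-e^{-u}}{u}, \]
where $u$ runs over the Chern roots of $E_y$. The second factor gives
$1-yx^{-1}e^{-u}$ for each root of $E_x$, $x\neq y$. The Todd class and
the normal bundle give $u/(1-e^{-u})$ for $x=1$ and
$(1-x^{-1}e^{-u})^{-1}$ for $x\neq1$. Finally $\sum\T_kp^k$ supplies the
infinite products in \eqref{eq:fixed}.
\end{proof}

We can now verify \eqref{eq:partitions}. For the Quot scheme, $M^\TT$
consists of reduced points, and the virtual tangent space at each of them
has no trivial weight \cite{FMR}. Take for $g$ a topological generator of
$\TT_c$. At $\pi$ the weights $1$ and $\kappa$ then occur in $TA$ with
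the same multiplicity $m$, and $s$ has a transversal zero. Since
$\vartheta(\kappa^{-1})=-\kappa\vartheta(\kappa)$, these $2m$ weights
contribute to $Z(n,r)$ the factor
\[ (-1)^m(-\kappa^{-1/2})^{2m}
 \bigl(\vartheta(\kappa^{-1})/\vartheta(\kappa)\bigr)^m=1. \]
Every other weight $x$ contributes
\[ -\kappa^{-1/2}\vartheta(x/\kappa)/\vartheta(x)
 =\theta(\kappa/x)/\theta(x). \]
As $TA-\kappa T^*A=\mathrm{Tan}_\pi-\mathrm{Ob}_\pi$ at $\pi$, this gives
\eqref{eq:partitions}.

\section{Proof of the main theorems; I rigidity}

In this section and the next we keep the assumptions of Theorem
\ref{thm:main}. We fix $t\in T_c$ such that $\kappa(t)=y$ and $t^N$
generates a Zariski dense subgroup of $T_0$. Such elements are Zariski
dense in $\kappa^{-1}(y)$. By Lemma \ref{lemm:compact} and Proposition
\ref{prop:fixed}, the coefficients of $\var(d,f)$ are regular at all
points of $\{t\}\times D_c$. It is thus enough to compute their values at
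these points.

Let $H$ be the product of $D_c$ and the closure of the group generated by
$t$. For $w$ in a dense subset of $D_c$ the element $g=(t,w)$ generates
$H$ topologically. For such $w$ we have $A^g=A^H$, and the $E_x$ are the
weight bundles of $H$. Apply Lemma \ref{lemm:zeros} to the decomposition
of $F$ into coordinate lines. It shows that each eigenvalue $x$ has the
form $c$ or $cw_\beta/w_\alpha$ with $\alpha\neq\beta$, where $c$ is a
constant of modulus $1$. So \eqref{eq:fixed} defines, for $0<|p|<1$, a
meromorphic function $\Psi(w,p)$ of $w\in D$. Its poles lie on the
hypersurfaces $cw_\beta/w_\alpha\in p^{\Z}$. Its Taylor coefficients in
$p$ are rational functions of $w$. They coincide with the coefficients of
$\var(d,f)(t,w)$, because they do so on a dense subset of $D_c$.

\begin{lemm}\label{lemm:period}
Suppose that the coordinate $w_\alpha$ belongs to the vertex $i_0$. Then
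the substitution $w_\alpha\mapsto pw_\alpha$ multiplies $\Psi$ by
$y^{-d_{i_0}}$.
\end{lemm}
\begin{proof}
From $\vartheta(px)=-p^{-1}x^{-1}\vartheta(x)$ we get
\[ \frac{\vartheta(px/y)}{\vartheta(px)}
 =y\,\frac{\vartheta(x/y)}{\vartheta(x)}. \]
This remains true when $x$ is multiplied by the exponential of a Chern
root. Hence the term of $Y$ in \eqref{eq:fixed} is multiplied by
$y^\ell$, where $\ell$ is the exponent of $w_\alpha$ in the weight of
$\det TA|_Y$. Let $d^\alpha$ be the dimension vector of the summand of
$V$ generated by the $\alpha$-th framing vector. By \eqref{eq:tangent},
\[ \ell=\sum_{i,j}(a_{ij}-a_{ji})d_id^\alpha_j
 +\sum_if_id_i^\alpha-d_{i_0}. \]
By assumption this is congruent to $-d_{i_0}$ modulo $N$, whatever the
component $Y$.
\end{proof}

\begin{prop}\label{prop:rigid}
The series $\var(d,f)(t,w)$ is independent of $w\in D_c$.
\end{prop}
\begin{proof}
Fix $\alpha$. Give the other coordinates generic values of modulus $1$,
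and regard $\Psi$ as a function of $v=w_\alpha$ and $p$. Its poles in $v$
lie in $p^{\Z}P$, where $P$ is a finite subset of the unit circle which
does not depend on $p$. Moreover $\Psi$ is holomorphic in the region
\[ 1/2<|v|<2,\qquad v\notin P,\qquad|p|<1/2. \]
There it has a locally uniformly convergent expansion
$\sum_k\Psi_k(v)p^k$.

Each $\Psi_k$ is regular at the points of $P$ by Proposition
\ref{prop:fixed}. Let $v_0\in P$ and $j\geq0$. Integrating term by term
over a small circle around $v_0$, we obtain
\[ \oint(v-v_0)^j\Psi(v,p)\,dv=0. \]
Thus for $0<|p|<1/2$ the function $\Psi$ has no pole on the unit circle.
By Lemma \ref{lemm:period} it has no pole in $\C^*$.

Write $\Psi=\sum_nc_n(p)v^n$. Lemma \ref{lemm:period} gives
$c_n(p)(p^n-y^{-d_{i_0}})=0$, so $c_n=0$ for $n\neq0$. Hence every
$\Psi_k$ is independent of $w_\alpha$. This holds for every $\alpha$.
\end{proof}

\begin{note}
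In \cite{L,Ha} a modular transformation is used to bring an arbitrary
pole to the unit circle. A translation suffices here, because $w_\alpha$
occurs in the weights only with the exponents $0$ and $\pm1$.
\end{note}

\section{Proof of the main theorems; II the cyclic vector field}

By Proposition \ref{prop:rigid} we are free to choose $w$. Put $f'=f/N$
and write $F_i=\C^{f_i'}\otimes\C^N$, compatibly with the coordinate
bases. Let $C$ and $S$ act on the second factor by
\[ Ce_j=y^je_j,\qquad Se_j=e_{j+1}\qquad(j\in\Z/N). \]
Then $C\in D_c$ and $CSC^{-1}=yS$. We shall evaluate \eqref{eq:fixed} at
\[ g=h=(t,C). \]

Let $\xi$ be the vector field on $A$ generated by $S$. We have
$h_*\xi=y\xi$, so $\xi$ restricts on $A^h$ to a section of $E_y$. Since
$W$ is invariant under $GL(F)$, we also have $dW(\xi)=0$. In other words,
\begin{equation}\label{eq:orth}
 \langle s,\xi\rangle=0\quad\text{on }A^h.
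\end{equation}

Put $F^0=\ker(S-1)$ and $F^l=C^lF^0$ for $l\in\Z/N$. Then $S$ acts on
$F^l$ by $y^{-l}$, and Lemma \ref{lemm:zeros} applies. Let
$B=A^\Gamma\cap A^h$ be the zero set of $\xi$ in $A^h$. The element $h$
normalizes $\Gamma$. So along $B$ each eigenbundle splits as
$E_x=E_x^0\oplus E_x^1$, where $E_x^0$ lies in $\bigoplus_lU^{ll}$ and
$E_x^1$ lies in $\bigoplus_{l\neq m}U^{lm}$.

\begin{lemm}\label{lemm:B}
The set $B$ is empty unless $d=Nd'$ for an integral vector $d'$. In that
case it is a submanifold isomorphic to $B'=A(d',f')^{T_0}$, and the
following hold along it.
\begin{enumerate}
\item $\rank E_x=\rank E_{x/y}$ for all $x$.
\item The normal bundle of $B$ in $A^h$ is $E_1^1$, and the derivative of
$\xi$ maps it isomorphically onto $E_y^1$.
\item The section $s$ vanishes on $E_y^1$. There is an isomorphism
$E_y^0\cong TB'$ under which $s$ becomes $N\,d(W|_{B'})$.
\end{enumerate}
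\end{lemm}
\begin{proof}
Identify $F^l$ with $F^0$ by means of $C^l$. A point of $A^\Gamma$ is
then a tuple $(z_0,\dots,z_{N-1})$ with $z_l\in A(d^l,f')$, and
\[ h(z_0,\dots,z_{N-1})=(tz_{N-1},tz_0,\dots,tz_{N-2}). \]
The point is fixed if and only if $z_l=t^lz_0$ for all $l$ and
$t^Nz_0=z_0$. This forces all the $d^l$ to be equal. By the choice of
$t$, the last condition means that $z_0$ is fixed by $T_0$. This proves
the first assertion.

Along $B$ the element $h$ maps $U^{lm}$ onto $U^{l+1,m+1}$. Let $J$ be
the bundle automorphism acting on $U^{lm}$ by $y^l$. Then $Jh=yhJ$, so
$J$ maps $E_x$ onto $E_{x/y}$. This proves (1).

Let $L$ be the derivative of $\xi$. It satisfies $hLh^{-1}=yL$, and it is
invertible on $\bigoplus_{l\neq m}U^{lm}$ by Lemma \ref{lemm:zeros}.
Since $TB=E_1^0$, this proves (2).

The function $W$ is $\Gamma$-invariant, so $dW$ vanishes on $U^{lm}$ for
$l\neq m$. The bundle $E_y^0$ consists of the vectors
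\[ (v,\ y^{-1}tv,\ \dots,\ y^{-(N-1)}t^{N-1}v),\qquad v\in T_{z_0}B'. \]
On $A^\Gamma$ we have $W=\sum_lW(z_l)$. Hence the value of $dW$ on this
vector is
\[ \sum_ly^{-l}\kappa(t)^l\,dW(v)=N\,dW(v). \]
This proves (3).
\end{proof}

The next lemma is the localization principle mentioned in the
introduction.

\begin{lemm}\label{lemm:cosection}
Let $\E$ be a holomorphic vector bundle on a connected complex manifold
$Y$. Let $s$ be a holomorphic section of $\E$ with compact zero set, and
$\xi$ a holomorphic section of $\E^*$ with $\langle s,\xi\rangle=0$. Let
$B$ be the zero set of $\xi$.
\begin{enumerate}
\item If $B$ is empty, then $e(s)=0$.
\item Suppose that $\rank\E=\dim Y$ and that $B$ is a submanifold.
Suppose further that $\E|_B=\E_0\oplus\E_1$, that $s|_B$ lies in $\E_0$,
and that the derivative of $\xi$ maps the normal bundle of $B$
isomorphically onto $\E_1^*$. Then
\[ \int_Ye(s)=\sum_{B_\mu}(-1)^{\codim B_\mu}\int_{B_\mu}e(s|_{B_\mu}), \]
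where $B_\mu$ runs over the components of $B$, and $s|_{B_\mu}$ is
regarded as a section of $\E_0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose a hermitian metric on $\E$, and let $\xi^\dagger$ be the smooth
section of $\E$ dual to $\xi$. It is orthogonal to $s$. Hence the zeros
of $s+\lambda\xi^\dagger$, $0\leq\lambda\leq1$, stay in the compact zero
set of $s$. It follows that $e(s)=e(s+\xi^\dagger)$. The section
$s+\xi^\dagger$ vanishes only at common zeros of $s$ and $\xi$. This
proves (1).

For (2), extend the splitting smoothly to a tubular neighbourhood $U$ of
$B$, and choose the metric so that the splitting is orthogonal. Write
$s=(s_0,s_1)$ and $\xi=(\xi_0,\xi_1)$ on $U$. After shrinking $U$, the
section $\xi_1$ vanishes exactly on $B$, and it does so transversally.
Consider the sections
\[ \sigma_\lambda=(s_0+\lambda\xi_0^\dagger,\ \lambda s_1+\xi_1^\dagger),
 \qquad0\leq\lambda\leq1. \]
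At a zero of $\sigma_\lambda$, apply $\lambda\xi_0$ to the first entry
and $\xi_1$ to the second, and add. Since $\langle s,\xi\rangle=0$, the
result is
\[ \lambda^2|\xi_0|^2+|\xi_1|^2=0. \]
So the point lies in $B$. There $\xi_0=0$ and $s_1=0$, whence $s=0$. Thus
the zeros of $\sigma_\lambda$ stay in a fixed compact subset of $U$, and
we may replace $\sigma_1=s+\xi^\dagger$ by
$\sigma_0=(s_0,\xi_1^\dagger)$.

The section $\xi_1^\dagger$ cuts out $B$ transversally, and its normal
derivative is conjugate linear. It therefore induces on $B_\mu$ the
complex orientation multiplied by $(-1)^{\codim B_\mu}$. The formula
follows.
\end{proof}

\begin{lemm}\label{lemm:behrend}
Let $B'_\mu$ run over the components of $B'=A(d',f')^{T_0}$. Then
\[ \sum_\mu(-1)^{\dim B'_\mu}\int_{B'_\mu}e\bigl(d(W|_{B'_\mu})\bigr)
 =(-1)^{\delta(d',f')}\DT(d',f'). \]
\end{lemm}
\begin{proof}
We use two results from \cite{B} on the critical scheme $X$ of a regular
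function $W$ on a smooth quasi-projective variety $Y$. The first is
\[ \nu_X(z)=(-1)^{\dim Y}\bigl(1-\chi(\Phi_z(W))\bigr), \]
where $\Phi_z(W)$ is the Milnor fibre at $z$. The second is that
$\int_Ye(dW)=\chi(X,\nu_X)$ when $X$ is compact.

Put $M'=M(d',f')$. Since $W$ is $T_0$-invariant, the critical set of
$W|_{B'}$ is $M'\cap B'$, which is compact by Lemma \ref{lemm:compact}.
So the left hand side is the Euler characteristic of $M'\cap B'$ weighted
by $1-\chi(\Phi_z(W|_{B'}))$.

Use an invariant ball around $z$. Then $\Phi_z(W|_{B'})$ is the fixed
point set of the compact torus $(T_0)_c$ in $\Phi_z(W)$. The two Milnor
fibres therefore have the same Euler characteristic, and the weight
equals $(-1)^{\delta(d',f')}\nu_{M'}(z)$. Finally $\nu_{M'}$ is
$T_0$-invariant, so the complement of the fixed point set contributes
nothing to $\chi(M',\nu_{M'})$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Apply Lemma
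\ref{lemm:cosection} to each component $Y$ of $A^h$, with $\E=E_y^*$.
This is permitted by \eqref{eq:orth}. If $Y$ does not meet $B$, it
contributes $0$ to \eqref{eq:fixed}. In particular $\var(d,f)(h)=0$
unless $d=Nd'$.

Suppose that $Y$ meets $B$. Then $\rank E_y=\rank E_1=\dim Y$ by Lemma
\ref{lemm:B} (1). So $e(s)$ has top degree, and only the constant term of
the product in \eqref{eq:fixed} matters. By the same equality of ranks,
that term is
\[ \prod_x\left(\frac{\vartheta_{x/y}(0)}{\vartheta_x(0)}
 \right)^{\rank E_x}=1. \]
Thus $Y$ contributes $(-1)^{\dim Y}\int_Ye(s)$. Lemma \ref{lemm:B} (2)
and (3) are the hypotheses of Lemma \ref{lemm:cosection} (2), with
$\E_0=(E_y^0)^*$ and $\E_1=(E_y^1)^*$. Summing over $Y$ we find
\[ \var(d,f)(h)=\sum_\mu(-1)^{\dim B'_\mu}
 \int_{B'_\mu}e\bigl(d(W|_{B'_\mu})\bigr). \]
By Lemma \ref{lemm:behrend} this is $(-1)^{\delta(d',f')}\DT(d',f')$.

By Proposition \ref{prop:rigid}, $\var(d,f)$ takes the same value at
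every point of $\{t\}\times D_c$. As $t$ varies, these points form a
Zariski dense subset of the irreducible hypersurface $\kappa=y$. Theorem
\ref{thm:main} follows. \qed

\section{Quot schemes and orbifolds}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
The Jacobi algebra is the polynomial ring in three variables. Its
semisimple representations are the effective zero-cycles on $\C^3$. Those
fixed by the connected group $T_0$ are supported at the origin, so (\#)
holds.

The number $y=e^{2\pi\img k/r}$ has order $N=r/b$, and Theorem
\ref{thm:main} applies with $f'=b$. We have $\delta(m,b)=2m^2+bm$.
Moreover, by \cite{BR},
\[ \sum_{m\geq0}\DT(m,b)\,q^m=\mathsf M\bigl((-1)^bq\bigr)^b. \]
Hence $\var(n,r)$ vanishes unless $n=Nm$, and $\var(Nm,r)$ is the
coefficient of $q^m$ in $\mathsf M(q)^b$.

It remains to compute the sign in \eqref{eq:def}. We have
$\delta(Nm,r)=N^2\delta(m,b)$ and $(\kappa^{1/2})^N=(-1)^{k/b}$.
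Therefore
\[ (-\kappa^{-1/2})^{\delta(Nm,r)}=(-1)^{N(1+k/b)bm}=(-1)^{(r+Nk)m}. \]
Now $Nk\equiv rk\pmod2$. This is clear if $b$ is odd, and if $b$ is even
then $k$ is even. The formula follows.

For the converse, note that $A(1,r)=\C^3\times\mathbb P^{r-1}$ and that
$W$ vanishes on it. On $\kappa=y$ we thus have
\[ \var(1,r)=(c_0+c_1p+\cdots)\prod_{i=1}^3
 \frac{\vartheta(t_i/y)}{\vartheta(t_i)}. \]
The first factor is the equivariant elliptic genus of $\mathbb P^{r-1}$,
and it does not involve the $t_i$. Its constant term is
$c_0=1+y+\dots+y^{r-1}$, which is not $0$ when $y^r\neq1$. The
coefficient of $p$ in $\var(1,r)$ is
\[ \Bigl(c_1+c_0\sum_{i=1}^3
 \bigl((1-y^{-1})t_i+(1-y)t_i^{-1}\bigr)\Bigr)
 \prod_{i=1}^3\frac{1-yt_i^{-1}}{1-t_i^{-1}}. \]
The functions $1$ and $t_i^{\pm1}$ are linearly independent on
$t_1t_2t_3=y$. As $y\neq1$, this coefficient is not identically zero.
\end{proof}

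Let $G\subset SL_3(\C)$ be a finite group of diagonal matrices. The
vertices of its McKay quiver are the characters of $G$. The potential
$X_1[X_2,X_3]$ lifts to this quiver, and the Jacobi algebra is the skew
group algebra of $G$ over the polynomial ring. Thus $M(d,f)$ is a Quot
scheme of the orbifold $[\C^3/G]$. We take $T=(\C^*)^3$ as before.

We also consider the conifold quiver of \cite{Sz}. It has two vertices,
arrows $X_1,X_2$ in one direction and $Y_1,Y_2$ in the other, and the
potential $X_1Y_1X_2Y_2-X_1Y_2X_2Y_1$. Here $T=(\C^*)^4$ scales the
arrows.

\begin{coro}
Let $y$ be a primitive $N$-th root of unity. Let $Q$ be the conifold
quiver, or the McKay quiver of a group $G$ as above such that the
representation $\C^3$ is congruent to its dual modulo $N$ in the
representation ring of $G$. Then on $\kappa=y$, for every framing vector
$f$,
\[ \sum_d\var(d,Nf)\,q^d=\sum_d(-1)^{\delta(d,f)}\DT(d,f)\,q^{Nd}. \]
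\end{coro}
\begin{proof}
In both cases $a_{ij}\equiv a_{ji}\pmod N$. The Jacobi algebra is finite
over a central subring, the coordinate ring of the conifold or of
$\C^3/G$ respectively. This ring is generated by elements on which $T_0$
acts by characters, and $T_0$ fixes only the vertex of its spectrum. So a
semisimple representation fixed by $T_0$ is supported at the vertex,
where there are only finitely many simple representations. Thus (\#)
holds, and Theorem \ref{thm:main} applies.
\end{proof}

The condition on $G$ holds for every $N$ if $G\subset SL_2(\C)$ or if $G$
is the diagonal subgroup $\Z/2\times\Z/2$. In these cases, when $f$ is
the trivial character, the numbers $\DT(d,f)$ are given by the product
formulae of Young and Bryan \cite{Y}. The condition also holds for $N=3$
and the scalar subgroup of order $3$.

\begin{note}
For the quiver with one vertex and no arrows, $A(d,f)$ is a Grassmannian.
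Theorem \ref{thm:main} then says that, for $N$ dividing $f$, its elliptic
genus of level $N$ is $\binom{f/N}{d/N}$ if $N$ divides $d$, and $0$
otherwise. At $p=0$ this is the familiar value of a Gaussian binomial
coefficient at a root of unity. For $N=2$ the independence of $p$ is
contained in \cite{HS}.
\end{note}

\end{document}
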